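\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{Minimum-distortion embedding of ultrametrics into $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum-distortion embedding problem, the input is an $n$-point metric space, and the task is to map it into $\R^d$, for a fixed $d\ge 2$, so that distances are distorted as little as possible. The case where the input is an ultrametric arises in the visualization of hierarchical data. It has been studied since 2006, and the best known approximation ratios are polynomial in $n$ or polylogarithmic in the spread of the input.

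We give a deterministic $O(1)$-approximation algorithm for ultrametrics in every fixed dimension. It shows that a known volume lower bound, which can be read off the tree of the ultrametric, determines the optimal distortion up to a constant factor. The algorithm builds on a technique of Gupta and Sidiropoulos for laying out clusters in a grid in which some points are already taken.

For general metrics, we show that the optimal distortion in the plane is NP-hard to approximate within $n^{1/2-\eps}$. The previous bound was $n^{1/34-\eps}$.
\end{abstract}

\section{Introduction}

Minimum-distortion embedding into a low-dimensional space is a basic problem in metric geometry, and a standard model of data visualization. An instance is a metric space $(X,\rho)$ with $|X|=n$. We look for an injection $f:X\to\R^d$ that minimizes the \emph{distortion}
\[
\max_{x\ne y}\frac{\|f(x)-f(y)\|}{\rho(x,y)}\;\cdot\;\max_{x\ne y}\frac{\rho(x,y)}{\|f(x)-f(y)\|}.
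\]
The two factors are the \emph{expansion} and the \emph{contraction} of $f$, and $f$ is \emph{non-contracting} if the second is at most $1$. The dimension $d\ge2$ is fixed, so the choice of norm affects only constants. The \emph{spread} $\Delta$ is the ratio of the largest to the smallest nonzero distance in $X$.

We are mainly concerned with \emph{ultrametrics}, which satisfy $\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}$. These are the metrics of hierarchical clusterings. A good embedding of an ultrametric is a picture in which every cluster, at every level, is compact and well separated from the rest. Ultrametrics are one of the very few classes of inputs for which nontrivial approximation algorithms are known when $d\ge 2$ (see the overview in \cite{CFLSS}). To our knowledge, it has remained open whether they admit a constant-factor approximation, even in the plane.

\subsection{Previous work on embeddings into $\R^d$}

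B\u{a}doiu, Chuzhoy, Indyk and Sidiropoulos \cite{BCIS} proved that optimally embedding an ultrametric into the $\ell_\infty$ plane is NP-hard. When the optimal distortion is $c$, their algorithm achieves distortion $O(c^3)$ in the plane and $c^{O(d)}$ in $\R^d$. In the plane this leads to an $O(n^{1/3})$-approximation. Onak and Sidiropoulos \cite{OS}, and later de Berg, Onak and Sidiropoulos \cite{BOS}, obtained the ratio $\mathrm{polylog}(\Delta)$ using hierarchical partitions into fat convex pieces.

Every $n$-point metric embeds into the plane with distortion $O(n)$, and into $\R^d$ with distortion $O(n^{2/d}\log^{3/2}n)$ \cite{Mat}. Matou\v{s}ek and Sidiropoulos \cite{MS} showed that for general metrics the optimum is NP-hard to approximate within $n^{1/(22d-10)-\eps}$, which is $n^{1/34-\eps}$ in the plane. For $d\ge3$ they also showed that constant distortion is hard to distinguish from polynomial distortion. Edmonds, Sidiropoulos and Zouzias \cite{ESZ} proved a constant-factor gap in the $\ell_\infty$ plane for instances of constant distortion.

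\subsection{Ultrametrics vs.~general metrics}

A metric can fail to fit into $\R^d$ for lack of volume, as a large equilateral set does. It can also fail for a topological reason, as a finely subdivided $K_5$ does in the plane. Our algorithm shows that for ultrametrics, volume is the only obstacle up to a constant factor. Our hardness result for general metrics rests on the topological obstacle.

\subsection{Our results}

For every fixed $d\ge2$, we give a deterministic polynomial-time $O(1)$-approximation for embedding ultrametrics into $\R^d$ (Theorem~\ref{thm:main}). The ratio is $2^{O(d)}$, with no dependence on $n$, $\Delta$ or $c$. The guarantee holds for all clusters at once: the output is non-contracting, and the image of each cluster has diameter within a constant factor of the least possible in any non-contracting embedding.

For general metrics, we prove that approximating the optimal distortion in the plane within $n^{1/2-\eps}$ is NP-hard (Theorem~\ref{thm:hard}). The table compares both results with earlier bounds.

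\begin{center}
\begin{tabular}{|l||c|c|}
\hline
\textbf{Problem} & \textbf{Previous bound} & \textbf{This paper}\\
\hline\hline
Ultrametrics into $\R^2$, ratio & $O(c^2)$, $O(n^{1/3})$, $\mathrm{polylog}(\Delta)$ & $O(1)$\\
\hline
Ultrametrics into $\R^d$, ratio & $c^{O(d)}$, $\mathrm{polylog}(\Delta)$ & $O(1)$\\
\hline
General metrics into $\R^2$, hardness & $n^{1/34-\eps}$ & $n^{1/2-\eps}$\\
\hline
\end{tabular}
\end{center}

We do not decide whether ultrametrics admit an approximation scheme. For general metrics in the plane, a gap remains between $n^{1/2-\eps}$ and $O(n)$.

\subsection{Our techniques}

We compare our embedding with the lower bound used in \cite{BCIS,BOS}. It applies the Brunn--Minkowski inequality up the hierarchy to find the volume that each cluster must occupy. To match this bound, one has to divide the region of a cluster among its children, and leave an empty margin around each child. Margins that are too wide by a constant factor are harmless, since this amounts to rescaling the input. Wasting a constant fraction of the volume at each level is not harmless, since the losses multiply. Thus the regions must be fat, and must also use essentially all of the available volume.

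Without margins, both properties can be had from non-convex regions \cite{BSW}, for instance by laying the hierarchy out along a space-filling curve, as in treemaps \cite{Wat} and in $d$-dimensional arrangement \cite{ENRS,RV}. Margins break such a curve into many pieces. A small cluster placed on what remains may be split between the two sides of a wide margin.

\paragraph{Laying out clusters among blocked points.}
Gupta and Sidiropoulos \cite{GS} faced a similar difficulty in $d$-dimensional arrangement with fixed points, where a cluster must go on the grid points left over by earlier clusters. Their idea is to use the quad-tree order of the whole grid on the leftover points, however irregular that set is, and to analyze it one scale at a time. They obtain the behavior of a space-filling curve on average, losing a factor equal to the inverse density of the leftover points.

We apply this idea recursively, with the margins of the ancestors of a cluster as the blocked points. We need two more properties: a worst-case bound on distances, and a density that does not decay with depth. Both come from one rule. Count each free point as $+1$ and each blocked point as $-1$, and give a cluster an \emph{inclusion-minimal} interval of the order whose sum reaches the required volume. A minimal interval cannot cross a wide margin, because the part on one side would already suffice. It also cannot contain a large cube, because thin margins leave the center of that cube free. Hence it has small diameter. The rule merely charges each margin twice, which is one of the harmless losses.

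\paragraph{Inapproximability.}
We reduce from Betweenness, as \cite{MS} do for $d\ge3$. Long paths between two poles encode a linear order, and further paths test the constraints. Such encodings are familiar in graph drawing \cite{ADN}, and the underlying problem of drawing a graph with a list of permitted crossings goes back to Kratochv\'{\i}l \cite{Kra}. To express an \emph{optional} crossing in a metric, we join two paths of length $L$ by an edge of length $\sqrt L$. With distortion about $\sqrt L$ they can then either cross or stay far apart, whereas a crossing that was not permitted costs distortion $L$.

\subsection{Organization}

Section~\ref{sec:volume} proves the lower bound in the form that we need. Section~\ref{sec:algo} contains the algorithm and its analysis. The hardness result is proved in Appendix~\ref{sec:hard}.

\section{The volume bound}\label{sec:volume}

In this section and the next, we use the $\ell_\infty$ norm and assume $n\ge2$. Scale the ultrametric so that its smallest distance is $1$, and round every distance up to a power of two. The result is an ultrametric, and the distortion of any map changes by a factor of at most $2$. From now on $\rho$ denotes the rounded ultrametric.

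We represent $\rho$ by a rooted tree with leaf set $X$, in which every internal node has at least two children. Let $X_v$ be the set of leaves below $v$, and let $\ell(v)$ be its diameter. Then $\rho(x,y)=\ell(v)$, where $v$ is the lowest common ancestor of $x$ and $y$. If $u$ is a child of $v$, then $\ell(u)\le\ell(v)/2$.

Set $a(v)=0$ for a leaf, and for an internal node set
\[
a(v)=\Big(\sum_{u\text{ child of }v}\big(a(u)+\ell(v)-\ell(u)\big)^d\Big)^{1/d}.
\]
We use the Brunn--Minkowski inequality (see \cite{Gar}): nonempty compact sets $E,F\subset\R^d$ satisfy $\vol(E+F)^{1/d}\ge\vol(E)^{1/d}+\vol(F)^{1/d}$.

\begin{lemma}[cf.~\cite{BCIS,BOS}]\label{lem:volume}
If $g:X\to\R^d$ is non-contracting, then $\diam g(X_v)\ge a(v)/2$ for every internal node $v$.
\end{lemma}

\begin{proof}
Let $E_v=g(X_v)+[0,\ell(v)]^d$. We show by induction that $\vol(E_v)\ge a(v)^d$. This is trivial for leaves. For an internal node $v$, the set $E_v$ is the union, over the children $u$, of the sets
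\[
g(X_u)+[0,\ell(v)]^d=E_u+[0,\ell(v)-\ell(u)]^d.
\]
These sets overlap in measure zero, since leaves below different children are mapped at least $\ell(v)$ apart. By Brunn--Minkowski, the set for $u$ has volume at least $(a(u)+\ell(v)-\ell(u))^d$. Summing over $u$ completes the induction.

Finally, $E_v$ lies in a cube of side $\diam g(X_v)+\ell(v)\le2\diam g(X_v)$.
\end{proof}

\section{An algorithm for ultrametrics}\label{sec:algo}

We construct a non-contracting map $f:X\to\Z^d$ with $\diam f(X_v)=O(a(v))$ for all $v$. Steps~1 and~2 are performed once. Steps~3--5 are performed at each node, from the root down.

\paragraph{Step 1: Computing the budgets.}
Let $K=16d\cdot8^d$. We define integer versions of the numbers $Ka(v)$. Set $A(v)=0$ for a leaf. For an internal node $v$ and its children $u$, set
\[
B(u)=A(u)+K\big(\ell(v)-\ell(u)\big),\qquad
A(v)=\Big\lfloor\Big(\sum_{u}B(u)^d\Big)^{1/d}\Big\rfloor .
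\]
By induction $A(v)\le Ka(v)$. The definitions also give
\begin{equation}\label{eq:budget}
\sum_u B(u)^d\le(A(v)+1)^d
\qquad\text{and}\qquad
A(v)\ge B(u)\ge A(u)+K\ell(v)/2.
\end{equation}

\paragraph{Step 2: Ordering the grid.}
Let $N$ be the least power of two larger than $A(\mathrm{root})$. By \eqref{eq:budget}, $N$ exceeds every $\ell(v)$. An \emph{interval} is a nonempty set of consecutive integers in $\{0,\dots,N^d-1\}$. For a power of two $s\le N$, a \emph{block of side $s$} is an interval of the form $\{js^d,\dots,(j+1)s^d-1\}$. An \emph{$s$-cube} is a set $sz+\{0,\dots,s-1\}^d$ with $z\in\Z^d$.

We traverse the quad-tree of the grid in Hilbert order (see, e.g., \cite{Butz}). This is a bijection $H:\{0,\dots,N^d-1\}\to\{0,\dots,N-1\}^d$ with the following properties.
\begin{itemize}
\item Every block of side $s$ is mapped onto an $s$-cube.
\item Consecutive integers are mapped to adjacent grid points.
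\item Both $H$ and $H^{-1}$ can be evaluated in time polynomial in $\log N$.
\end{itemize}
Every node $v$ will receive an interval $I_v$, contained in that of its parent. The root receives all of $\{0,\dots,N^d-1\}$.

\paragraph{Step 3: Blocking a margin.}
Let $I$ be an interval and let $\lambda\le N$ be a power of two. A block of side $\lambda$ is \emph{inner} for $I$ if its cube and the $3^d-1$ surrounding $\lambda$-cubes all lie in $H(I)$. The \emph{$\lambda$-margin} of $I$ consists of the points of $I$ whose block of side $\lambda$ is not inner. Two facts follow directly.
\begin{itemize}
\item[(M1)] If $p\in I$ is not in the margin, then $H(p)$ is at distance at least $\lambda$ from $\Z^d\setminus H(I)$.
\item[(M2)] If $S\subseteq I$ is a block of side at least $\lambda$, then the margin points in $S$ are mapped into the outermost layer of $\lambda$-cubes of $H(S)$.
\end{itemize}

For a non-root node $v$, let $\lambda_v=\ell(\mathrm{parent}(v))$, and let $M_v$ be the $\lambda_v$-margin of $I_v$. Let $M_{\mathrm{root}}=\emptyset$. A point of $I_v$ is \emph{blocked at $v$} if it lies in $M_w$, where $w$ is $v$ or an ancestor of $v$. Otherwise it is \emph{free at $v$}. The \emph{surplus} of an interval $J\subseteq I_v$ is
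\[
\nu_v(J)=|\{p\in J: p\text{ is free at }v\}|-|\{p\in J: p\text{ is blocked at }v\}|.
\]

\paragraph{Step 4: Passing to a tight interval.}
For a positive integer $t$, an interval $J\subseteq I_v$ is \emph{$t$-tight at $v$} if $\nu_v(J)\ge t$ and every proper subinterval of $J$ has surplus less than $t$. Every interval of surplus at least $t$ contains a $t$-tight one. The analysis rests on the following property, which is proved in Section~\ref{sec:tight}.

\begin{lemma}\label{lem:tight}
Let $b$ be a positive integer, and let $J$ be $b^d$-tight at $v$. Then every block contained in $J$ has side less than $4b$.
\end{lemma}

We choose an interval $J_v\subseteq I_v$ that is $(A(v)+1)^d$-tight at $v$. Lemma~\ref{lem:enough} shows that one exists.

\paragraph{Step 5: Dividing the interval among the children.}
Suppose that $v$ is internal, with children $u_1,\dots,u_k$. The surplus of a prefix of $J_v$ changes by $\pm1$ with each new point, and by \eqref{eq:budget} it ends at a value of at least $\sum_i B(u_i)^d$. Cut $J_v$ where this surplus first reaches each of the values
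\[
B(u_1)^d,\qquad B(u_1)^d+B(u_2)^d,\qquad\dots,\qquad B(u_1)^d+\dots+B(u_k)^d .
\]
The $i$-th piece has surplus exactly $B(u_i)^d$. Let $I_{u_i}$ be a subinterval of this piece that is $B(u_i)^d$-tight at $v$. The intervals $I_{u_1},\dots,I_{u_k}$ are pairwise disjoint.

\paragraph{Step 6: Reading off the embedding.}
For a leaf $x$, the interval $J_x$ is $1$-tight, so it consists of a single point $p$ that is free at $x$. We set $f(x)=H(p)$.

\subsection{Analysis}

We first bound the diameter and the margin of an interval in terms of its largest block.

\begin{lemma}\label{lem:interval}
Suppose that every block contained in an interval $I$ has side at most $\sigma$. Then $\diam H(I)\le4\sigma$, and for every power of two $\lambda\le N$, the $\lambda$-margin of $I$ has at most $d\,2^{d+3}\lambda\sigma^{d-1}$ points.
\end{lemma}

\begin{proof}
Let $s\le\sigma$ be the largest side of a block in $I$. If $s=N$, the diameter bound is clear. Otherwise, $I$ meets at most two blocks of side $2s$, and these are consecutive. Their cubes contain adjacent points, so $\diam H(I)\le4s$.

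Now partition $I$ into maximal blocks. A maximal block of side $\tau<N$ lies in a block of side $2\tau$ that meets $I$ without being contained in it, and there are at most two of those. Hence there are at most $2^{d+1}$ maximal blocks of each side $\tau$. Each has at most $2d\lambda\tau^{d-1}$ margin points. This follows from (M2) if $\tau\ge\lambda$, and from $\tau^d\le\lambda\tau^{d-1}$ otherwise. Since $d\ge2$, the sum of $\tau^{d-1}$ over the powers of two $\tau\le\sigma$ is at most $2\sigma^{d-1}$. Multiplying these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:enough}
Every node $u$ satisfies $\nu_u(I_u)\ge(A(u)+1)^d$. In particular, Step~4 can always be carried out.
\end{lemma}

\begin{proof}
At the root nothing is blocked, and $N\ge A(\mathrm{root})+1$. Suppose that the claim holds at $v$, so that Steps~4 and~5 succeed there. Let $u$ be a child of $v$, and write $B=B(u)$ and $\lambda=\ell(v)$. The interval $I_u$ is $B^d$-tight at $v$. Lemmas~\ref{lem:tight} and~\ref{lem:interval} give
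\[
|M_u|\le d\,2^{d+3}\lambda(4B)^{d-1}=\tfrac18K\lambda B^{d-1}.
\]
Blocking a point lowers the surplus by at most $2$. Therefore
\[
\nu_u(I_u)\ge\nu_v(I_u)-2|M_u|\ge B^{d-1}\big(B-K\lambda/4\big).
\]
By \eqref{eq:budget}, we have $B-K\lambda/4\ge A(u)+K\lambda/4\ge A(u)+1$. The right-hand side above is thus at least $(A(u)+1)^d$.
\end{proof}

\begin{lemma}\label{lem:output}
The map $f$ is non-contracting, and $\diam f(X_v)\le17K\,a(v)$ for every internal node $v$.
\end{lemma}

\begin{proof}
Let $x\ne y$ have lowest common ancestor $v$, and let $u\ne u'$ be the children of $v$ with $x\in X_u$ and $y\in X_{u'}$. The point $H^{-1}(f(x))$ lies in $I_u$ and is free at $x$, so it is not in $M_u$. The point $H^{-1}(f(y))$ lies in $I_{u'}$, which is disjoint from $I_u$. By (M1),
\[
\|f(x)-f(y)\|\ge\lambda_u=\ell(v)=\rho(x,y).
\]

For the second claim, note that $f(X_v)\subseteq H(J_v)$. By Lemmas~\ref{lem:tight} and~\ref{lem:interval}, $\diam H(J_v)\le16(A(v)+1)$. Since $A(v)\ge K/2\ge16$, this is at most $17A(v)\le17Ka(v)$.
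\end{proof}

\begin{lemma}\label{lem:time}
For fixed $d$, the algorithm can be implemented in time polynomial in $n$ and $\log\Delta$.
\end{lemma}

\begin{proof}
We have $a(v)\le|X_v|^{1/d}\ell(v)$ by induction. Indeed, the bound for a child $u$ gives $a(u)+\ell(v)-\ell(u)\le|X_u|^{1/d}\ell(v)$, and we sum $d$-th powers over the children. It follows that $B(u)\le Kn^{1/d}\lambda_u$, and that all numbers involved have $O(\log(n\Delta))$ bits.

We store intervals by their endpoints. Since $\diam H(I_u)\le16B(u)$, the interval $I_u$ meets $O(n)$ blocks of side $\lambda_u$. We test whether each is inner using $O(1)$ evaluations of $H$ and $H^{-1}$. The points blocked at any node thus form $O(n^2)$ explicitly known intervals.

The surplus of a prefix is therefore a piecewise linear function of its right end, with $O(n^2)$ pieces. The cuts of Step~5 are found by scanning these pieces. To find a $t$-tight subinterval, scan for the first position at which the prefix surplus exceeds its earlier minimum by $t$. This is the earliest right end of a subinterval of surplus at least $t$. Then scan backwards for the latest left end that gives surplus $t$. The resulting interval is $t$-tight.
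\end{proof}

Together, these lemmas give the main result.

\begin{theorem}\label{thm:main}
For every fixed $d\ge2$, there is a deterministic polynomial-time $O(1)$-approximation algorithm for minimum-distortion embedding of ultrametrics into $\R^d$. The optimal distortion is
\[
\Theta\Big(\max_{v\ \mathrm{internal}}a(v)/\ell(v)\Big).
\]
All hidden factors are at most $2^{O(d)}$.
\end{theorem}

\begin{proof}
Let $\mu$ be the maximum in the statement. Any embedding of the rounded ultrametric can be scaled to have contraction $1$. Lemma~\ref{lem:volume} then shows that its expansion is at least $\mu/2$. By Lemma~\ref{lem:output}, $f$ has distortion at most $17K\mu$, and by Lemma~\ref{lem:time} it is computed in polynomial time. So the ratio is at most $34K$ for the rounded ultrametric under $\ell_\infty$. Undoing the rounding costs a factor of at most $4$, and passing to the Euclidean norm costs a factor of at most $d$.
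\end{proof}

Lemmas~\ref{lem:volume} and~\ref{lem:output} also give $\diam f(X_v)\le34K\cdot\diam g(X_v)$ for every node $v$ and every non-contracting $g$. This is the simultaneous guarantee stated in the introduction.

\subsection{Tight intervals contain no large block}\label{sec:tight}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let $t=b^d$. The first and last points of $J$ are free, since deleting a blocked endpoint would increase the surplus.

We first show that only thin margins meet $J$. Let $w$ be $v$ or an ancestor of $v$, and suppose that $M_w$ contains a point of $J$. Let $Q$ be the block of side $\lambda_w$ containing that point. Then $Q$ is not inner for $I_w$. Since $J\subseteq I_w$, all of $Q\cap J$ is blocked. So the interval $Q$ contains neither endpoint of $J$, and $J$ is the concatenation of three intervals $J'$, $Q$, $J''$. Tightness gives
\[
t\le\nu_v(J)=\nu_v(J')-|Q|+\nu_v(J'')<2t-|Q|.
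\]
Hence $\lambda_w^d=|Q|<b^d$, that is, $\lambda_w<b$.

Now suppose that $J$ contains a block $S$ of side $4s$, where $s\ge b$. Divide $S$ into $4^d$ blocks of side $s$. Let $S'$ be one whose cube is not in the outermost layer of $s$-cubes of $H(S)$. For every $w$ as above, we have $S\subseteq I_w$ and $\lambda_w<s$, so (M2) shows that $M_w$ misses $S'$. Thus all points of $S'$ are free at $v$, and $\nu_v(S')=s^d\ge t$. As $S'$ is a proper subinterval of $J$, this contradicts tightness.
\end{proof}

\appendix

\section{Hardness}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For every fixed $\eps\in(0,1/2)$, it is NP-hard to approximate the minimum distortion of embedding an $n$-point metric into the plane within a factor of $n^{1/2-\eps}$.
\end{theorem}

\begin{proof}
An instance of Betweenness is a list of ordered triples of distinct elements of $\{1,\dots,m\}$. It is NP-complete to decide whether some linear order puts the middle element of every triple between the other two \cite{Opa}. Each triple is equivalent to two constraints of the form ``$\gamma$ is not between $\alpha$ and $\beta$'', one for each of its outer elements. We may thus assume that we have $q\ge2$ such constraints $(\alpha,\beta;\gamma)$, and that $m\ge4$. Number the constraints $j=2,\dots,q+1$. Set
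\[
M=m+q,\qquad r=M^{\lceil4/\eps\rceil},\qquad L=r^2 .
\]
We use the $\ell_\infty$ norm, which changes Euclidean distortion by a factor of at most $\sqrt2$.

\medskip\noindent\textbf{The metric:}
A \emph{segment} is a path of $L$ edges of unit length. Its two ends are called \emph{joints}. We build a weighted graph from three kinds of pieces.
\begin{itemize}
\item For $i=0,\dots,m$, \emph{strand} $i$ is a concatenation of $q+3$ segments, with joints $p_{i,0},\dots,p_{i,q+3}$. All strands share their first vertex and their last vertex, and are otherwise disjoint.
\item For the constraint $(\alpha,\beta;\gamma)$ numbered $j$, \emph{rung} $j$ is a concatenation of $m(m-3)+1\le m^2$ new segments, from $p_{\alpha,j}$ to $p_{\beta,j}$. Its interior joints form $m$ consecutive groups. Each group has one joint with label $i$ for every $i\in\{1,\dots,m\}\setminus\{\alpha,\beta,\gamma\}$.
\item Every joint of rung $j$ with label $i$ is connected to $p_{i,j}$ by a \emph{link}, which is a single edge of length $r$.
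\end{itemize}
Let $(X,\rho)$ be the shortest-path metric on the vertices. It has $n=O(M^3r^2)$ points.

\medskip\noindent\textbf{From an order to an embedding:}
Suppose that some linear order satisfies all constraints. Let $W=2m^2L$ and $h=(q+3)L$. Set $x_0=0$, and for $i\ge1$ let $x_i$ be $W$ times the rank of $i$ in the order. For $0\le k\le h$, let $f$ map the $k$-th vertex of strand $i$ to
\[
\big(x_i\,\phi(k)/L,\;k\big),\qquad\text{where }\phi(k)=\min\{k,L,h-k\}.
\]
The strands are thus vertical between heights $L$ and $h-L$.

We place rung $j$ monotonically on the horizontal line at height $jL$. Let $i_1,\dots,i_e$ be the strands that it crosses on its way from strand $\alpha$ to strand $\beta$. None of them is $0$ or $\gamma$. For $k=1,\dots,e$, select the joint with label $i_k$ in the $k$-th group. Put this joint at distance $r$ before strand $i_k$, and put the next vertex of the rung at distance $r$ after that strand. Apart from these $e$ edges, the rung consists of $e+1$ subpaths. Each has between $L-1$ and $m^2L$ edges, and must cover a distance between $W-2r$ and $W$. We space its vertices evenly, so consecutive ones are at distance between $1$ and $4m^2$.

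Under $f$, a strand edge has length at most $2m^3$, and a rung edge has length at most $\max\{4m^2,2r\}$. The two ends of a link are at distance at most $mW=2m^3r^2$. So the expansion is at most $2m^3r$.

To bound the contraction, let $\delta=\|f(y)-f(z)\|$. The diameter of $X$ is at most $h+m^2L$, so $\rho(y,z)=O(M^2\delta)$ whenever $\delta\ge L/2$. Suppose that $\delta<L/2$. Then $y$ and $z$ are not on different rungs, and three cases remain.
\begin{itemize}
\item Both are on one strand, or both are on one rung. Then $\rho(y,z)\le\delta$.
\item The vertex $y$ is on strand $i$, and $z$ is on rung $j$. Then $y$ is on the vertical part of its strand, and the rung either ends on this strand or crosses it. If it ends there, the path through $p_{i,j}$ has length at most $2\delta$. If it crosses, then $\delta\ge r$. We can walk from $y$ to $p_{i,j}$, follow the link to the selected joint, and walk along the rung to $z$. The total length is at most $\delta+r+\delta\le3\delta$.
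\item They are on different strands. Let $k$ be the height of $y$, and let $z'$ be the vertex at height $k$ on the strand of $z$. Then $\rho(z,z')\le\delta$, and
\[
2m^2\phi(k)\le\|f(y)-f(z')\|\le(1+2m^3)\delta .
\]
So $\phi(k)\le2m\delta$. Going through the nearer common end of the two strands gives $\rho(y,z')\le2\min\{k,h-k\}\le(q+3)\phi(k)$. Hence $\rho(y,z)=O(M^2\delta)$.
\end{itemize}
The distortion of $f$ is therefore $O(M^5r)$.

\medskip\noindent\textbf{From an embedding to an order:}
Suppose that $f:X\to\R^2$ has distortion $D<L$, and scale it to have contraction $1$. We show that some linear order satisfies all constraints.

Partition the joints into \emph{classes}, each consisting of one strand joint and the rung joints linked to it. Call two segments \emph{unrelated} if no class contains an end of both. A path between unrelated segments must pass from one class to another, so it traverses a whole segment and has length at least $L$.

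Draw every unit edge as a straight line between the images of its ends. The links are not drawn. If the drawings of two unit edges meet, then an end of one is mapped within distance $D$ of an end of the other. These two ends are then at distance at most $D<L$ in $X$. Hence unrelated segments have disjoint drawings.

After subdividing at intersections, the union of all the drawings is a finite plane graph. We name some of its connected subgraphs. Let $S$ be the drawing of the first segments of all strands, and $T$ that of their last segments. For strand $i$, let $U_i$, $C_i$ and $V_i$ be the drawings of its parts from $p_{i,1}$ to $p_{i,2}$, from $p_{i,2}$ to $p_{i,q+1}$, and from $p_{i,q+1}$ to $p_{i,q+2}$, respectively. Let $P_i=U_i\cup C_i\cup V_i$, and let $R_j$ be the drawing of rung $j$. Disjointness of unrelated segments gives the following.
\begin{itemize}
\item[(i)] The subgraphs $P_0,\dots,P_m$ are pairwise disjoint.
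\item[(ii)] $S$ misses $T\cup C_i\cup V_i$, $T$ misses $U_i\cup C_i$, and $U_i$ misses $V_i$.
\item[(iii)] If constraint $j$ is $(\alpha,\beta;\gamma)$, then $R_j$ misses $S\cup T\cup P_0\cup P_\gamma$.
\end{itemize}

Each $P_i$ meets both $S$ and $T$. Let $\pi_i$ be a shortest path from $S$ to $T$ in $P_i$, so that its interior avoids $S\cup T$. By (ii), it starts in $U_i$, ends in $V_i$, and has an interior vertex in $C_i$. Contract each of $S$ and $T$ to a vertex. In the resulting plane multigraph, $\pi_0,\dots,\pi_m$ are internally disjoint paths with common ends. List them in their cyclic order around the vertex $S$, starting from $\pi_0$. This defines a linear order on $\{1,\dots,m\}$.

Suppose that this order violates the constraint $(\alpha,\beta;\gamma)$ numbered $j$. Then the interiors of $\pi_\alpha$ and $\pi_\beta$ lie on different sides of the cycle $\pi_0\cup\pi_\gamma$. But $C_\alpha\cup R_j\cup C_\beta$ is connected and meets both interiors, and by (i)--(iii) it avoids that cycle. This contradicts the Jordan curve theorem.

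\medskip\noindent\textbf{The gap:}
Satisfiable instances have optimal distortion $O(M^5r)$, and unsatisfiable ones have optimal distortion at least $r^2$. The ratio is $\Omega(r/M^5)$. Since $r^{2\eps}\ge M^8$, we have
\[
n^{1/2-\eps}=O\big(M^{3/2}r^{1-2\eps}\big)=O\big(r/M^{13/2}\big),
\]
which is smaller than this ratio for all large $M$.
\end{proof}

\end{document}
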